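\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{\bf Reconstruction of whole families of cosmologies and its sharp
bounds in $f(R,R_{\alpha\beta}R^{\alpha\beta},\phi)$ gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cosmological reconstruction usually fits a Lagrangian to one expansion
history. We determine how large a family of histories can be prescribed for
a single Lagrangian $f(R,Y,\phi)$, where $Y=R_{\alpha\beta}R^{\alpha\beta}$.
Every compact, nondegenerate, analytic two-parameter family of expanding FRW
histories, with any spatial curvature and any conserved matter, solves one
such theory exactly, provided the effective null energy condition is nowhere
saturated. Across a saturation point, one-parameter families can still be
reconstructed. Both numbers are optimal: generic larger families solve no
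theory of this type with nondegenerate fourth-order cosmological equations.
With $n$ scalar fields the numbers are $n+1$ and $n$. We also find all
Lagrangians for a single history, and all scalar-free Lagrangians for a
one-parameter family. As an application, one theory contains the flat $w$CDM
histories with $H_0$, $\Omega_m$ and $w$ as initial data.
\end{abstract}

\section{Introduction}

The accelerated expansion of the universe may signal a departure from general
relativity (GR) rather than a new form of matter. This possibility has led to
many theories whose action contains a free function, such as $f(R)$ gravity
and its Gauss-Bonnet and scalar tensor extensions \cite{review}. Fourth order
theories that involve the invariant $Y=R_{\alpha\beta}R^{\alpha\beta}$ have a
long history \cite{Stelle}. Adding a scalar field gives $f(R,Y,\phi)$ gravity
\cite{Lambiase}.

In the reconstruction programme the expansion is prescribed and the free
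function is the unknown. The method was developed for $f(R)$ gravity in
\cite{NO,NOS} and for $f(R,\mathcal G)$ and scalar Gauss-Bonnet gravity in
\cite{EMOS}. Zubair and Kousar \cite{ZK} applied it to $f(R,Y,\phi)$ gravity.
They gave particular Lagrangians for flat de Sitter and power law expansion.
Scalar potentials in this theory were reconstructed in \cite{ZKW}.

These constructions treat one history at a time. The parameters of that
history enter the Lagrangian, so other initial data in general lead to an
expansion outside the model one set out to describe. The weakness of inferring
a theory from one FRW solution was stressed in \cite{Sokolowski}. In the
cosmographic approach \cite{Chakraborty} one prescribes a relation such as
$j=j(q)$, but the function $f(R)$ still depends on the trajectory. Whole
families are reproduced by theories with second order Friedmann equations
\cite{Gao,geometric,MM,BM}. Those families have the special form
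$h(H^2+k/a^2)=\rho$, with a single function $h$ of one variable.

Energy conditions underlie the singularity theorems \cite{HE}. They have been
imposed on the effective source of $f(R)$ gravity \cite{Santos}, and in
\cite{ZK} they were used to restrict the parameters of the reconstructed
models. On exact solutions, however, these conditions involve only the scale
factor, as they do in GR \cite{Visser}. We shall find that the null condition
does restrict reconstruction, in a different way.

In this paper we prescribe an arbitrary family of histories and ask for one
Lagrangian that has all of them as solutions. With $n$ scalar fields, analytic
families with $n+1$ parameters can be reconstructed when the effective null
energy condition is not saturated (Theorem \ref{main}). Families with $n$
parameters can be reconstructed across saturation (Theorem \ref{cross}).
Neither number can be raised (Theorem \ref{nogo}). To our knowledge these
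results are new.

Section 2 derives the field equations and section 3 discusses the energy
conditions. Section 4 contains the reconstruction theorems, and section 5
proves that they are sharp. Section 6 treats some known cosmological models.
We conclude in section 7.

\section{Field Equations of Scalar Tensor Fourth Order Gravity}

We use the signature $(-,+,+,+)$ and set $8\pi G=1$. The action is
\begin{equation}\label{action}
S=\frac12\int d^4x\sqrt{-g}\,\big[f(R,Y,\phi)
-\omega\,\partial_\alpha\phi\cdot\partial^\alpha\phi\big]+S_m ,
\end{equation}
with $\phi=(\phi^1,\dots,\phi^n)$ and $n\ge0$. Up to conventions, the theory
of \cite{ZK} is the case $n=1$, $\omega=\omega(\phi)$. A nonvanishing
$\omega(\phi)$ can then be made constant by redefining $\phi$. For $n\ge2$ we
take $\omega$ constant. Matter is a perfect fluid with
$\dot\rho=-3H(\rho+p)$.

For an FRW metric with scale factor $a$ and spatial curvature $K=k/a^2$, put
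\begin{equation}\label{XZ}
X=H^2+K,\qquad Z=\frac{\ddot a}{a},\qquad E=X-Z=K-\dot H .
\end{equation}
Then $\dot X=-2HE$. The Ricci tensor has the eigenvalues $3Z$ (once) and
$2X+Z$ (three times), so
\begin{equation}\label{RY}
R=6(X+Z),\qquad Y=12(X^2+XZ+Z^2)=\tfrac14R^2+3E^2 .
\end{equation}
Let $L(X,Z,\phi)$ be the function obtained by inserting (\ref{RY}) in $f$, and
define
\begin{equation}\label{BD}
B=L_Z=6f_R+12(X+2Z)f_Y,\qquad \Delta=L_X-L_Z=12Ef_Y .
\end{equation}

The field equations follow from the reduced action with a lapse $N$
\cite{FT}. Its gravitational part is
$\frac12\int Na^3(L+\omega\dot\phi^2/N^2)\,dt$. At $N=1$ we have
$\delta X=-2H^2\delta N$ and $\delta Z=-2Z\delta N-H\delta\dot N$. Variation
of $N$ and of $\phi$ therefore gives
\begin{align}
\mathcal F&\equiv L-ZB-2H^2\Delta+H\dot B-\omega\dot\phi^2-2\rho=0,\label{F}\\
\mathcal K&\equiv L_\phi-2\omega(\ddot\phi+3H\dot\phi)
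-\omega_\phi\dot\phi^2=0 .\label{KG}
\end{align}
Variation of $a$ gives
\[
3L-2XL_X-ZL_Z-\frac{2}{a^2}\frac{d}{dt}(a^2HL_X)
+\frac1{a^2}\frac{d^2}{dt^2}(a^2L_Z)+3\omega\dot\phi^2+6p=0 .
\]
Subtracting $3\mathcal F$, we obtain
\begin{equation}\label{N}
\mathcal N\equiv\ddot B-H\dot B-2EB-2H\dot\Delta-2(2\dot H+E)\Delta
+6(\rho+p+\omega\dot\phi^2)=0 .
\end{equation}
Differentiation of (\ref{F}) yields the Bianchi identity
\begin{equation}\label{Bianchi}
\dot{\mathcal F}=H\mathcal N+\dot\phi\cdot\mathcal K .
\end{equation}
Hence (\ref{F}) and (\ref{KG}) are the complete equations wherever $H\neq0$.

As a check, $L=6(X+Z)$ gives the equations of GR. The Lagrangian
$f=Y-R^2/3$ differs from a multiple of the squared Weyl tensor by a
Gauss-Bonnet term, so it must drop out. It does, since $L=-12XZ$. This test
fixes the magnitude of the coefficient of $H^4f_Y$ in $\rho$ to be $18$. The
Friedmann equation printed in \cite{ZK} has $42$, so we do not use it.

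\section{Energy Conditions}

The effective source is defined by $G_{\mu\nu}=T^{eff}_{\mu\nu}$. On every
solution,
\[
\rho_{eff}=3X,\qquad p_{eff}=-X-2Z .
\]
The null, weak, strong and dominant conditions are therefore
\begin{equation}\label{EC}
\begin{array}{ll}
\textbf{NEC:}\ \ E\ge0, & \textbf{WEC:}\ \ E\ge0,\ X\ge0,\\[2pt]
\textbf{SEC:}\ \ E\ge0,\ Z\le0,\qquad & \textbf{DEC:}\ \ E\ge0,\ 2X+Z\ge0 .
\end{array}
\end{equation}
They do not contain $f$. For instance, every de Sitter solution has
$\rho_{eff}=3H^2$ and $\rho_{eff}+p_{eff}=0$. Once a background solves the
field equations, (\ref{EC}) cannot select parameter ranges of the kind
tabulated in \cite{ZK}.

The NEC matters for another reason. By (\ref{RY}), the map
$(X,Z)\mapsto(R,Y)$ folds the plane along the line $E=0$, where the NEC is
saturated. On either half plane $\pm E>0$ it is an analytic diffeomorphism
onto $Y>R^2/4$, with inverse
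\begin{equation}\label{inverse}
X=\frac R{12}+\frac E2,\qquad Z=\frac R{12}-\frac E2,\qquad
E=\pm\sqrt{\frac{Y-R^2/4}{3}} .
\end{equation}
On one side of the fold, any function $L$ thus comes from some $f$. Near the
fold, $L$ must be even in $E$ at fixed $R$ and $\phi$. We call a point with
$E=0$ a \emph{saturation point}. It refers to the total effective fluid, not
to a dark energy component.

\section{Reconstruction of $f(R,Y,\phi)$ Gravity}

An \emph{$m$-parameter family} consists of smooth functions $H,K,\rho,p$ of
$t$ and $c\in\mathbb R^m$, with $\dot K=-2HK$ and $\dot\rho=-3H(\rho+p)$. Time
translation is not counted as a parameter. A theory $(f,\omega)$
\emph{realises} the family if there is a smooth $\phi(t,c)$ such that
(\ref{F})--(\ref{N}) hold for every $c$. The theory must not depend on $c$.

The realisation is \emph{regular} if $\omega L_{ZZ}\ne0$ along the family.
For $H\neq0$, equations (\ref{F}) and (\ref{KG}) can then be solved for
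$\dot Z$ and $\ddot\phi$, so initial data determine the evolution. Some
condition of this kind is needed, because every history is a vacuum solution
of $f=0$.

\subsection{Single Histories: de Sitter and Power Law Models}

We begin with $m=0$. The argument is the auxiliary field method of
\cite{NO,EMOS}, which here gives the general solution.

\begin{theorem}\label{single}
Let $n=1$. Prescribe a smooth history, a function $\omega(\phi)$ and a profile
$\phi(t)$ with $\dot\phi\ne0$, and regard functions of $t$ as functions of
$\phi$. Let $R_0,Y_0$ be the values of $R,Y$ on the history. The smooth
Lagrangians that admit this solution are exactly
\begin{equation}\label{all}
f=f_0+\Big[\frac B6-2(X+2Z)\xi\Big](R-R_0)+\xi\,(Y-Y_0)+\mathcal Q(R,Y,\phi).
\end{equation}
Here $\xi(t)$ is arbitrary, $B(t)$ is any solution of the linear equation
(\ref{N}) with $\Delta=12E\xi$,
\[
f_0=ZB+24H^2E\xi-H\dot B+\omega\dot\phi^2+2\rho,
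\]
and $\mathcal Q$ is any function that vanishes on the history together with
$\mathcal Q_R$ and $\mathcal Q_Y$.
\end{theorem}

\begin{proof}
Expand $f$ to first order in $R-R_0$ and $Y-Y_0$ at fixed $\phi$. By
(\ref{BD}) the result has the form (\ref{all}), with $\xi=f_Y$ and $B=L_Z$ on
the history. Equations (\ref{N}) and (\ref{F}) are precisely the stated
conditions on $B$ and $f_0$. Since $\dot\phi\ne0$, (\ref{Bianchi}) then gives
(\ref{KG}).
\end{proof}

Bounces and saturation points are allowed here. For flat de Sitter space take,
as in \cite{ZK}, $\phi=a^\beta$, $\omega=\omega_0\phi^\mu$ and $p=w\rho$. Put
$\nu=\beta(\mu+2)$. Then $E=0$, and for $\nu\ne0,1$ and $w\ne-4/3$,
\[
B=b_0+b_1a-\frac{2\rho}{(3w+4)H^2}-\frac{6\omega\dot\phi^2}{\nu(\nu-1)H^2},
\qquad f_0=b_0H^2+\Big(1+\frac6\nu\Big)\omega\dot\phi^2 ,
\]
with constants $b_0,b_1$. For the flat power law $a=t^\alpha$, $\alpha>0$,
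equation (\ref{N}) is of Euler type. With
$\theta_\pm=\frac12\big(\alpha+1\pm\sqrt{\alpha^2+10\alpha+1}\big)$, its
general solution is
\[
B=\sum_\pm\frac{\pm t^{\theta_\pm}}{\theta_+-\theta_-}\int t^{1-\theta_\pm}
\Big[24\alpha^2\frac{d}{dt}\Big(\frac{\xi}{t^3}\Big)
-6(\rho+p+\omega\dot\phi^2)\Big]dt .
\]

\subsection{One-Parameter Families without a Scalar Field}

Suppose that $HE\ne0$. Then $x=X$ is a clock, with $\dot x=-2HE$. We follow
all members of a family over a compact interval $I$ of $x$. We write the
parameters as $c=(s,y)$, where $s$ lies in a compact interval $S=[s_0,s_1]$
and $y$ in a compact box $Q\subset\mathbb R^n$. Our nondegeneracy assumption
is
\begin{equation}\label{nondeg}
H\,E\,E_s\ne0\qquad\text{on }I\times S\times Q .
\end{equation}
The last factor says that, at equal $X$, changing $s$ changes the
acceleration. Such coordinates exist near every point at which $HE\ne0$ and
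the map $(t,c)\mapsto(X,Z)$ has rank two.

The following partial Legendre transformation puts (\ref{F}) in evolution
form. We write $\partial$ for the gradient in $\phi$ at fixed $x$ and $s$.

\begin{lemma}\label{legendre}
Let $\hat E(x,s,\phi)$ satisfy $\hat E\hat E_s\ne0$ on a box. Use
$(x,s,\phi)$ as coordinates through $X=x$, $Z=x-\hat E$. The formula
$L=W-\hat EB$ is a bijection between functions $L$ and pairs $(W,B)$ with
$W_s=\hat EB_s$. Moreover,
\begin{equation}\label{derivs}
\begin{gathered}
L_Z=B,\qquad L_X=W_x-\hat EB_x-B,\\
L_\phi=\partial W-\hat E\,\partial B,\qquad
L_{ZZ}=-\frac{W_s}{\hat E\hat E_s}.
\end{gathered}
\end{equation}
Along a motion with $\dot x=-2H\hat E$ and constant $s$, equation (\ref{F})
reads
\begin{equation}\label{FW}
2H^2W_x=W+(4H^2-x)B+H\dot\phi\cdot\partial B-\omega\dot\phi^2-2\rho .
\end{equation}
\end{lemma}

\begin{proof}
The change of coordinates is a diffeomorphism because $\hat E$ is strictly
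monotonic in $s$. Differentiating $L=W-\hat EB$ in $s$ gives
$-\hat E_sL_Z=W_s-\hat EB_s-\hat E_sB$. So $B=L_Z$ if and only if
$W_s=\hat EB_s$. Differentiating in $x$ and $\phi$ gives $L_X$ and $L_\phi$,
and $L_{ZZ}=-B_s/\hat E_s$. In (\ref{F}) we now have
\[
L-ZB=W-xB,\qquad \Delta=W_x-\hat EB_x-2B,\qquad
\dot B=-2H\hat EB_x+\dot\phi\cdot\partial B .
\]
The terms in $B_x$ cancel, and (\ref{FW}) remains.
\end{proof}

\begin{theorem}\label{one}
Let $n=0$, let a smooth one-parameter family satisfy (\ref{nondeg}), and fix
$x_0\in I$.
\begin{itemize}
\item[(a)] For any smooth data $W(x_0,\cdot)$ and $B(\cdot,s_0)$, exactly one
Lagrangian $f(R,Y)$ on the region swept by the family realises it and has
these data.
\item[(b)] Some of these realisations are regular, with either sign of
$L_{ZZ}$.
\item[(c)] If $K=0$, all realisations are given, with arbitrary functions
$W_0(x)$ and $g(s)$, by
\begin{equation}\label{quad}
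\begin{aligned}
L&=W-\frac{E}{3x}\,(2xW_x-W+2\rho),\\
W&=W_0(x)+\int_{s_0}^s\frac{H}{a^3}
\Big[g-\int_{x_0}^x\frac{a^3\rho_s}{H^3}\,dx'\Big]ds' .
\end{aligned}
\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
(a) Apply Lemma \ref{legendre} with $\hat E=E$, and put $h=1/(2H^2)$. The
problem becomes
\begin{equation}\label{linear}
W_x=h\,(W-xB-2\rho)+2B,\qquad B=B(x,s_0)+\int_{s_0}^s\frac{W_s}{E}\,ds' .
\end{equation}
The integral is a bounded operator on $C^k(S)$ for each $k\ge1$, and it
depends smoothly on $x$. So (\ref{linear}) is a linear ordinary differential
equation in each of these Banach spaces. It has a unique smooth solution on
all of $I$. Formula (\ref{inverse}) converts $L$ into $f$.

(b) Take $B(\cdot,s_0)=0$. Let $W^\lambda$ solve (\ref{linear}) with $\rho$
omitted and $W^\lambda(x_0,s)=(e^{\lambda(s-s_0)}-1)/\lambda$. Then
$W^\lambda(x,s_0)=0$ for all $x$, and
\[
\partial_xW^\lambda_s=\gamma W^\lambda_s+h_s(W^\lambda-xB^\lambda),\qquad
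\gamma=h+\frac{2-hx}{E}.
\]
Put $M=e^{-\lambda(s-s_0)}W^\lambda_s$. Integration from $s_0$ bounds
$|W^\lambda|$ and $|B^\lambda|$ by
$C\lambda^{-1}e^{\lambda(s-s_0)}\sup_s|M|$, with $C$ independent of
$\lambda$. Hence
\[
M_x=\gamma M+O\big(\lambda^{-1}\sup\nolimits_s|M|\big),\qquad M(x_0,s)=1 .
\]
By Gronwall's inequality, $M\to\exp\int_{x_0}^x\gamma\,dx'$ uniformly as
$\lambda\to\infty$. Thus $W^\lambda_s>0$ for large $\lambda$. Add a large
positive or negative multiple of $W^\lambda$ to the solution of
(\ref{linear}) with zero data. Then $W_s$ has the chosen sign everywhere, and
(\ref{derivs}) gives the claim.

(c) Now $H^2=x$, so (\ref{FW}) gives $B=(2xW_x-W+2\rho)/(3x)$. Since
$\partial_x\ln a=-1/(2E)$, the remaining condition $W_s=EB_s$ is
\begin{equation}\label{multiplier}
\partial_x\Big(\frac{a^3W_s}{H}\Big)=-\frac{a^3\rho_s}{H^3}.
\end{equation}
Two integrations give (\ref{quad}).
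\end{proof}

Equation (\ref{multiplier}) is the analogue of the equation for Jacobi's last
multiplier in the inverse problem of mechanics \cite{NL}.

\subsection{An Existence Lemma}

To gain further parameters we shall store $y$ in the scalar fields. The fields
cannot simply be frozen, because $L_\phi$ exerts a force on them. For large
$\omega$ they drift slowly, and the Lagrangian must compensate exactly for the
drift. This leads to a nonlinear system in which every $\phi$-derivative
carries a small factor.

The next lemma solves such systems over the whole prescribed interval. It is a
variant of the abstract Cauchy-Kovalevskaya theorem \cite{Nirenberg,Nishida},
and the proof uses weighted norms in the manner of \cite{Walter}. Let
$Q_\sigma$ be the set of points of $\mathbb C^n$ at distance less than
$\sigma$ from $Q$.

\begin{lemma}\label{CK}
Let $\mathcal B$ be a complex Banach space and $\mathcal D\subset\mathbb C$ a
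bounded convex open set. Let $U^0:\mathcal D\times Q_{2\sigma}\to\mathcal B$
be a bounded holomorphic solution of $U_x=\mathsf F(x,U)$. Suppose that, for
some $b>0$, the map $\mathsf F$ and the operator-valued maps
$\mathsf A_1,\dots,\mathsf A_n$ are holomorphic and bounded on the set of all
$(x,U^0(x,\phi)+w)$ with $|w|<2b$. Then, for all sufficiently small
$\varepsilon$, the equation
\begin{equation}\label{abstract}
U_x=\mathsf F(x,U)+\varepsilon\sum_i\mathsf A_i(x,U)\,\partial_iU
\end{equation}
has a holomorphic solution on $\mathcal D\times Q_{\sigma/2}$ with
$\sup|U-U^0|=O(\varepsilon)$. The solution is real if the data are real.
\end{lemma}

\begin{proof}
Fix $x_0\in\mathcal D$, real if the data are real. Put
$T=\sup_{\mathcal D}|x-x_0|$ and
\[
\delta(x,\phi)=\sigma-\operatorname{dist}(\phi,Q)-\frac{\sigma|x-x_0|}{2T}.
\]
The set $\Omega=\{x\in\mathcal D,\ \delta>0\}$ contains
$\mathcal D\times Q_{\sigma/2}$, and $\partial U^0$ is bounded on it. The
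holomorphic maps $w:\Omega\to\mathcal B$ with finite norm
\[
\|w\|=\sup_\Omega e^{-\lambda|x-x_0|}\big(|w|+\delta^{1/2}|\partial w|\big)
\]
form a Banach space. We work in the ball $\|w\|\le be^{-\lambda T}$, where
$|w|\le b$ and $|\partial w|\le b\delta^{-1/2}$. We seek $U=U^0+w$ with
$w=\mathcal T_1w+\varepsilon\mathcal T_2w$, where
\begin{align*}
\mathcal T_1w&=\int_{x_0}^x\big[\mathsf F(x',U^0+w)-\mathsf F(x',U^0)\big]dx',\\
\mathcal T_2w&=\int_{x_0}^x\sum_i\mathsf A_i(x',U^0+w)\,\partial_i(U^0+w)\,dx' .
\end{align*}
The integrals run along straight segments, on which $\delta$ decreases.

Cauchy's estimates bound the first two derivatives of $\mathsf F$ and
$\mathsf A_i$ for $|w|\le b$. So, for $w,\tilde w$ in the ball, the difference
$g$ of the integrands of $\mathcal T_1$ satisfies
\[
|g|+\delta^{1/2}|\partial g|\le Ce^{\lambda|x-x_0|}\|w-\tilde w\| ,
\]
with $C$ independent of $\lambda$. Integration shows that $\mathcal T_1$ has
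Lipschitz constant at most $C/\lambda$. We fix $\lambda=2C$, and note that
$\mathcal T_10=0$.

The integrand $g$ of $\mathcal T_2$ satisfies $|g|\le C_1\delta^{-1/2}$.
Cauchy's estimate on discs of radius $\delta/2$ gives
$|\partial g|\le C_2\delta^{-3/2}$. The difference of two such integrands
obeys the same bounds with an extra factor $\|w-\tilde w\|$, after enlarging
the constants. Also,
\[
\int_{x_0}^x\delta^{-1/2}|dx'|\le\frac{4T}{\sigma^{1/2}},\qquad
\int_{x_0}^x\delta^{-3/2}|dx'|\le\frac{4T}{\sigma}\,\delta(x,\phi)^{-1/2}.
\]
Hence $\mathcal T_2$ is bounded and Lipschitz on the ball. For small
$\varepsilon$, the map $\mathcal T_1+\varepsilon\mathcal T_2$ is a contraction
of the ball into itself, and its fixed point has norm $O(\varepsilon)$. The
iteration preserves reality.
\end{proof}

\subsection{Families That Do Not Saturate the NEC}

We can now prove the main existence theorem.

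\begin{theorem}\label{main}
Let $n\ge1$. Consider an $(n+1)$-parameter family that is real analytic near
$I\times S\times Q$ and satisfies (\ref{nondeg}). Its spatial curvature and
matter are arbitrary. For every sufficiently large constant $\omega>0$, there
is a real analytic Lagrangian $f(R,Y,\phi)$, defined near the region swept by
the solutions, that realises the whole family regularly.
\end{theorem}

\begin{proof}
Put $\omega=\varepsilon^{-2}$. We look for functions $W$, $v$ and $\eta$ of
$(x,s,\phi)$. The function $\eta\in\mathbb R^n$ will be the label $y$ of the
history through $(x,s,\phi)$, and $\varepsilon v\in\mathbb R^n$ will be the
velocity $\dot\phi$ there. A hat denotes evaluation at $y=\eta$. Define
\[
B=\int_{s_0}^s\frac{W_s}{\hat E}\,ds'
\]
and consider the system
\begin{equation}\label{system}
\begin{aligned}
2\hat H^2\,W_x&=W+(4\hat H^2-x)B-|v|^2-2\hat\rho
+\varepsilon\hat H\,v\cdot\partial B,\\
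2\hat H\hat E\,v_x&=3\hat Hv+\varepsilon(v\cdot\partial)v
-\tfrac\varepsilon2\big(\partial W-\hat E\,\partial B\big),\\
2\hat H\hat E\,\eta_x&=\varepsilon(v\cdot\partial)\eta .
\end{aligned}
\end{equation}

\emph{Step 1: the system has the form (\ref{abstract}).}
Choose bounded convex complex neighbourhoods $\mathcal D$ of $I$ and
$\mathcal S$ of $S$, symmetric under conjugation, and a number $\sigma>0$.
Take them so small that $H^{\pm1}$, $E^{\pm1}$ and $\rho$ are holomorphic near
the closure of $\mathcal D\times\mathcal S\times Q_{4\sigma}$. Let
$\mathcal A$ be the Banach algebra of holomorphic functions on $\mathcal S$
with norm $\sup|g|+\sup|g_s|$. We regard $U=(W,v,\eta)$ as a function of
$(x,\phi)$ with values in $\mathcal B=\mathcal A^{1+2n}$.

Consider a bounded set in $\mathcal B$ on which $\eta$ takes values in
$Q_{3\sigma}$. There the hatted coefficients are bounded holomorphic
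$\mathcal A$-valued functions of $(x,U)$. The same is true of $B$, because
$B(s_0)=0$ and $B_s=W_s/\hat E$. This is the essential point: $B$ costs no
derivative in $s$. By the chain rule, $\partial_iB$ is the Fr\'echet
derivative of $B$ applied to $\partial_iU$. So (\ref{system}) has the form
(\ref{abstract}).

\emph{Step 2: the solution at $\varepsilon=0$.}
Take $v=0$ and $\eta=\phi$. The first equation becomes (\ref{linear}) for the
one-parameter family with $y=\phi$. The estimates in the proof of Theorem
\ref{one}(b) are uniform for $y\in Q$. So one choice of initial data, entire
in $s$ and independent of $\phi$, gives a solution $W^0$ with $W^0_s\ne0$ on
$I\times S\times Q$. The equation is linear in $\mathcal A$ with bounded
holomorphic coefficients. Therefore $W^0$ is bounded and holomorphic on
$\mathcal D\times Q_{2\sigma}$.

\emph{Step 3: the Lagrangian.}
For small $\varepsilon$, Lemma \ref{CK} gives a real solution of
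(\ref{system}). By Cauchy's estimates it is $O(\varepsilon)$-close in $C^1$ to
$(W^0,0,\phi)$ on a fixed real box slightly larger than $I\times S\times Q$.
On this box we may assume $\hat E\hat E_sW_s\ne0$. Lemma \ref{legendre} then
defines an analytic function $L=W-\hat EB$ with $L_{ZZ}\ne0$, and
(\ref{inverse}) converts it into $f(R,Y,\phi)$.

\emph{Step 4: the field equations.}
The map $\phi\mapsto\eta(x,s,\phi)$ is $C^1$-close to the identity. It has an
analytic inverse $\phi=\varphi(x,s,y)$ for $y\in Q$, which we take as the
scalar profile of the history $(s,y)$. Differentiating
$\eta(x,s,\varphi)=y$ along this history gives
\[
-2HE\,\eta_x+(\dot\varphi\cdot\partial)\eta=0 .
\]
Since $\partial\eta$ is invertible, the third equation of (\ref{system}) shows
that $\dot\varphi=\varepsilon v$. The first equation is now (\ref{FW}), that
is, (\ref{F}). Further,
\[
2\omega(\ddot\varphi+3H\dot\varphi)
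=\frac2\varepsilon\big[-2HEv_x+\varepsilon(v\cdot\partial)v+3Hv\big]
=\partial W-\hat E\,\partial B=L_\phi
\]
by the second equation and (\ref{derivs}). This is (\ref{KG}). Finally,
(\ref{N}) follows from (\ref{Bianchi}).
\end{proof}

Families with fewer parameters are included by letting the data be independent
of some components of $y$.

The swept region is a compact subset of $Y>R^2/4$, whereas Einstein metrics
have $Y=R^2/4$. A smooth cutoff therefore extends $f$ to a globally defined
Lagrangian that realises the same family and equals $R$ near $Y=R^2/4$. Near
any Einstein metric, this theory is exactly GR with free scalar fields.

\subsection{Families That Cross a Saturation Point}

At $E=0$ the variable $X$ is no longer a clock, and we use $r=R$ instead. Note
that $R=12X-6E$. At a simple zero of $E$ we thus have $\dot R=-6\dot E\ne0$.
So the hypotheses below hold near every simple zero of $E$ at which $H\ne0$.

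\begin{theorem}\label{cross}
Consider an $n$-parameter family that is real analytic near a compact box
$I\times Q$ with coordinates $(r,y)$. Suppose that $H\dot R\ne0$, and that $E$
vanishes exactly on the graph of an analytic function $r=r_*(y)\in I$. For
every sufficiently large constant $\omega>0$, the family is realised regularly
by a Lagrangian $f(R,Y,\phi)$ that is analytic near the swept region,
including its points on $Y=R^2/4$.
\end{theorem}

\begin{proof}
We first construct a Lagrangian $g(R,\phi)$ that does not depend on $Y$. Put
$\omega=\varepsilon^{-2}$ and $V(r,y)=\dot R$. For unknown functions
$g,F,v,\eta$ of $(r,\phi)$, consider
\begin{align*}
g_r&=F,\\
\hat VF_r&=\frac{2\hat\rho+|v|^2-g+6\hat ZF}{6\hat H}
-\varepsilon\,v\cdot\partial F,\\
\hat Vv_r&=-3\hat Hv-\varepsilon(v\cdot\partial)v+\tfrac\varepsilon2\,\partial g,\\
\hat V\eta_r&=-\varepsilon(v\cdot\partial)\eta .
\end{align*}
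This has the form (\ref{abstract}) with $\mathcal B=\mathbb C^{2+2n}$. At
$\varepsilon=0$ take $v=0$ and $\eta=\phi$. The first two equations are then
linear, and we choose the solution with $F=F_r=1$ at $r=r_*(\phi)$. It is
holomorphic and bounded on a small complex neighbourhood of $I\times Q$.

Lemma \ref{CK} gives a nearby solution for small $\varepsilon$. (For $n=0$
there is nothing to perturb.) As in Step 4 above, the profile defined by
$\eta(r,\varphi)=y$ obeys $\dot\varphi=\varepsilon v$. The second and third
equations are then (\ref{F}) and (\ref{KG}) for $g$, with $B=6F$ and
$\Delta=0$. So $g$ realises the family.

To obtain regularity, put
\[
f=g(R,\phi)+\Gamma\big[Y-\tfrac14R^2-3\hat E(R,\phi)^2\big]^2
\]
with a constant $\Gamma$. By (\ref{RY}), the added term and its first
derivatives vanish on the family. It does not affect the field equations
there. On the family,
\[
L_{ZZ}=36F_r+2\Gamma\chi^2,\qquad \chi=-6\hat E(1+6\hat E_r).
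\]
At $\varepsilon=0$ we have $1+6E_r=12\dot X/\dot R$, so $\chi=144HE^2/\dot R$.
This vanishes only at $r=r_*$, where $F_r=1$. By compactness, we can fix
$\Gamma$ so large that $L_{ZZ}>0$ on the whole box at $\varepsilon=0$. The
inequality persists for small $\varepsilon$.
\end{proof}

\section{Bounds on Reconstruction}

We now show that Theorems \ref{one}--\ref{cross} cannot be extended by one
more parameter, even locally and even with merely smooth Lagrangians. The
proof counts Taylor coefficients. Genericity is meant in the sense of
prevalence \cite{HSY}.

Fix the number $n$ of scalars and the number $J\ge0$ of non-interacting
barotropic fluids. Let $H(t,c)$ be a smooth function on an open set
$\mathcal U\subset\mathbb R^{1+m}$. We call $H$ \emph{realisable at}
$z\in\mathcal U$ if $H(z)\ne0$ and, near $z$, it is the Hubble rate of a
family that some smooth theory (\ref{action}) realises regularly. The spatial
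curvature, the scalar profiles, the fluid densities and the smooth equations
of state may all be chosen freely. If this can be done with $E(z)=0$, we call
$H$ \emph{realisable with saturation at} $z$.

\begin{theorem}\label{nogo}
Let $m\ge n+1$. There is an integer $d=d(m,n,J)$ with the following property.
For every smooth $\bar H$ on $\mathcal U$ and for Lebesgue-almost every
polynomial $P(t,c)$ of degree at most $d$:
\begin{itemize}
\item[(a)] if $m\ge n+2$, then $\bar H+P$ is realisable at no point;
\item[(b)] if $m=n+1$, then $\bar H+P$ is realisable with saturation at no
point.
\end{itemize}
\end{theorem}

\begin{proof}
We may assume that $\omega$ is constant. In a regular realisation the state
$\zeta=(H,Z,K,\phi,\dot\phi,\rho_1,\dots,\rho_J)$ has $3+2n+J$ components. It
obeys a closed system $\dot\zeta=\mathsf V(\zeta)$, made up of
\[
\dot H=Z-H^2,\qquad \dot K=-2HK,\qquad \dot\rho_j=-3H(\rho_j+p_j),
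\]
equation (\ref{KG}), and equation (\ref{F}) solved for $\dot Z$. The field
$\mathsf V$ is a rational function of $\zeta$, $\omega$, the $p_j$, and the
derivatives of $L$ of order at most two. Its only denominators are $\omega$
and $HL_{ZZ}$.

Let $z=(t_0,c_0)$. Differentiating the system repeatedly expresses the $d$-jet
of $H$ at $z$ as a universal smooth function $\Psi$ of the following data:
\begin{itemize}
\item the constant $\omega$ and the $d$-jets of the $J$ equations of state;
\item the $d$-jet of $c\mapsto\zeta(t_0,c)$ at $c_0$;
\item the $(d+1)$-jet of $L$ at the point $(X,Z,\phi)(z)$.
\end{itemize}
These data range over a manifold of dimension at most
\[
N_d=1+J(d+1)+(3+2n+J)\binom{d+m}{m}+\ell_d,
\]
where $\ell_d$ is the dimension of the space of allowed jets of $L$. The space
of all $d$-jets of $H$ has dimension
\[
D_d=\binom{d+m+1}{m+1}=\frac{d^{\,m+1}}{(m+1)!}+O(d^{\,m}).
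\]

In case (a) we use $\ell_d=\binom{d+n+3}{n+2}$. Since $n+2\le m$, this gives
$N_d=O(d^{\,m})$.

In case (b) we restrict the data to $E(z)=0$. By (\ref{RY}), the Taylor
polynomial of $L$ in the variables $(R,E,\phi)$ then contains only even powers
of $E$. The number of monomials of degree at most $d+1$ that contain exactly
$E^i$ is $\binom{d+n+2-i}{n+1}$, which decreases with $i$. So the even
monomials outnumber the odd ones by at most $\binom{d+n+2}{n+1}$, and
\[
\ell_d\le\frac12\binom{d+n+3}{n+2}+\frac12\binom{d+n+2}{n+1}.
\]
Since $m=n+1$, we obtain $N_d\le\frac12D_d+O(d^{\,m})$.

In both cases we can therefore fix $d$ with $N_d+m+1<D_d$. The map
$P\mapsto j^d_zP$, which takes a polynomial of degree at most $d$ to its
$d$-jet at $z$, is a linear isomorphism that depends smoothly on $z$. If
$\bar H+P$ is realisable at $z$ in the relevant sense, then
\[
P=(j^d_z)^{-1}\big(\Psi(\vartheta)-j^d_z\bar H\big)
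\]
for some data $\vartheta$. The exceptional polynomials thus lie in the image
of a smooth map, defined on a manifold of pairs $(z,\vartheta)$ of dimension
less than $D_d$. Such an image has measure zero.
\end{proof}

The polynomial $P$ can be taken arbitrarily small, and it preserves
analyticity. In the flat case $E=-\dot H$, and a simple zero of $\dot H$
survives small perturbations. So part (b) excludes generic flat
$(n+1)$-parameter families near their saturation points, although Theorems
\ref{one} and \ref{main} realise them locally on either side. Table
\ref{table} summarises the result.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|}\hline
Lagrangian & NEC not saturated & Across saturation\\ \hline\hline
$f(R,Y)$ & $1$ & $0$\\ \hline
$f(R,Y,\phi)$ & $2$ & $1$\\ \hline
$f(R,Y,\phi^1,\dots,\phi^n)$ & $n+1$ & $n$\\ \hline
\end{tabular}
\caption{Largest number of parameters for which a generic analytic family has
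a regular local realisation by one Lagrangian.}\label{table}
\end{table}

Part (a) uses only that $L$ is a smooth function of $(X,Z,\phi)$. It therefore
holds when $f$ is any smooth function of $\phi$ and of algebraic invariants of
the Riemann tensor. Also, the Gauss-Bonnet invariant of an FRW metric is
$\mathcal G=24XZ=\frac23R^2-2Y$. Substituting $Y=R^2/3-\mathcal G/2$ leaves
$L$ unchanged, so Theorems \ref{single}--\ref{nogo} also hold for
$f(R,\mathcal G,\phi)$ gravity.

\section{Application to Some Known Models}

We consider flat expanding universes, so that $x=H^2$.

\subsection{$\Lambda$CDM without Matter}

The histories $H^2=s+Ca^{-3}$ with $C>0$ form a one-parameter family. The
parameter is $s=\Lambda/3$, and $E=\frac32(x-s)$. For an arbitrary function
$\Phi$, take $L=\sqrt X\,\Phi\big((X+2Z)/3\big)$, that is,
\begin{equation}\label{lcdm}
f(R,Y)=\sqrt{\frac R{12}+\frac E2}\;\Phi\Big(\frac R{12}-\frac E6\Big),
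\qquad E=\sqrt{\frac{Y-R^2/4}{3}} .
\end{equation}
Put $s=(X+2Z)/3=H^2+\frac23\dot H$. Then $B=\frac23H\Phi'$ and
$\Delta=\Phi/(2H)-\frac13H\Phi'$, and in vacuum (\ref{F}) reduces to
\[
\tfrac23H^2\,\Phi''(s)\,\dot s=0 .
\]
If $\Phi''\ne0$, the flat expanding vacuum solutions with $\dot H<0$ are
\emph{exactly} the $\Lambda$CDM histories. Both $\Lambda$ and the dark matter
density are integration constants.

\subsection{$\Lambda$CDM with Baryons Only}

Let the only matter be baryonic dust of density $\rho$, and prescribe
$H^2=s+\rho/(3y)$. Here $y$ is the baryon fraction of the apparent matter
density. We have $E=\frac32(x-s)$ and $\rho=3y(x-s)$, so (\ref{nondeg}) holds
for $x>\max(s,0)$. By Theorem \ref{main}, one $f(R,Y,\phi)$ realises any
compact box of these histories, with $\Lambda$ and the baryon fraction both
set by initial data.

\subsection{$w$CDM}

Let the only matter be dust, and prescribe
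\[
3H^2=\rho+\rho_{de},\qquad \rho_{de}\propto a^{-3(1+w)} .
\]
The quantities $s=\rho_{de}\,\rho^{-(1+w)}$ and $y=w$ are constant on each
history, and $2E=3x+w\rho_{de}$. At fixed $x$ and $w$,
\[
\frac{\partial\ln s}{\partial\rho_{de}}=\frac{2E}{\rho\,\rho_{de}},
\qquad\text{so}\qquad E_s=\frac{w\,\rho\,\rho_{de}}{4sE}.
\]
Theorem \ref{main} thus applies to every compact box in $(x,s,w)$ on which
$\rho,\rho_{de},E>0$ and $w<0$. One Lagrangian with $\omega>0$ has all these
histories as exact solutions, and $H_0$, $\Omega_m$ and $w$ are determined by
the initial state. The box may contain $w>-1$, $w=-1$ and $w<-1$ together.
Since (\ref{nondeg}) is an open condition, a small spatial curvature or
radiation content can be added as a further free parameter, at the cost of one
more scalar each.

\section{Conclusion}

We have extended cosmological reconstruction in $f(R,Y,\phi)$ gravity from
particular backgrounds to whole families of histories, and we have found where
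it stops. For one history, Theorem \ref{single} lists all Lagrangians,
including those for de Sitter and power law expansion. For a nondegenerate
one-parameter family no scalar is needed, and in the flat case all scalar-free
Lagrangians follow by quadratures. Each scalar field allows exactly one more
parameter.

The effective energy conditions place no bounds on the constants in a
reconstructed Lagrangian. The null condition has a different role. Its
saturation is the fold of the map $(X,Z)\mapsto(R,Y)$, and crossing the fold
costs exactly one parameter. For the theory of \cite{ZK}, the sharp numbers
are two and one.

These results have limits. Theorems \ref{main} and \ref{cross} require
analytic data on a compact box. They also require large $\omega$, which means
a large range for the canonically normalised fields. Theorem \ref{nogo}
concerns regular realisations of generic families, so special larger families,
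such as those of GR, are not excluded. Finally, everything here concerns the
homogeneous equations. Where $f_Y\ne0$ one expects the usual massive spin-two
ghost \cite{Stelle,Chiba}, and we make no claim of stability under
inhomogeneous perturbations. It remains open whether Theorem \ref{main} holds
for merely smooth families, and which families admit a stable realisation in
the $f(R,\mathcal G,\phi)$ form.

\end{document}
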